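\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The enclosure method for the heat equation\\ with one arbitrary heat flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an extraction formula for a cavity in a heat conducting body which uses the boundary temperature produced by one heat flux during a finite time. The only assumption on the flux is that it is not zero. The formula yields the support function of the cavity in every direction and its distance from every point, hence the whole cavity. The boundary condition on the cavity, of Neumann, Robin or Dirichlet type, need not be known. The indicator function is nonlinear in the data. It is also proved that, for the constant flux, the linear indicator function of Ikehata and Kawashita cannot give the support function of every cavity, whichever test solutions of the usual exponential size are used.

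\noindent
AMS: 35R30, 35K05, 80A23

\noindent
KEY WORDS: enclosure method, heat equation, single measurement, cavity, unknown boundary condition, thermal imaging
\end{abstract}

\section{Introduction}

The purpose of this paper is to free the {\it enclosure method} for the heat equation from all conditions on the heat flux, and to make it recover the cavity itself in addition to its convex hull.

Let $\Omega\subset\R^m$, $m\ge2$, be a bounded domain and $D$ a nonempty open set with $\overline D\subset\Omega$. We assume that both boundaries are smooth and that $G=\Omega\setminus\overline D$ is connected. The unit normals pointing out of $\Omega$ and out of $D$ are written $\nu$. On each component of $\partial D$ let either $\mathcal Bu=u$ or $\mathcal Bu=\partial_\nu u-\lambda u$, where $\lambda=\lambda(x)$ is a smooth real function of any sign. Fix $T>0$. For a real heat flux $f\in L^2(0,T;H^{-1/2}(\partial\Omega))$ the temperature $u$ solves
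\begin{equation}\label{heat}
\begin{aligned}
\partial_tu-\Delta u&=0&&\text{in }G\times\,]0,T[,\\
\mathcal Bu&=0&&\text{on }\partial D\times\,]0,T[,\\
\partial_\nu u&=f&&\text{on }\partial\Omega\times\,]0,T[,\\
u(x,0)&=0&&\text{in }G.
\end{aligned}
\end{equation}

\medskip\noindent
{\bf Inverse Problem.} Let $D$ and $\mathcal B$ be {\it unknown} and let $f\ne0$ be {\it arbitrary}. Find a formula for $D$ in terms of the single pair $f$, $u$ on $\partial\Omega\times\,]0,T[$.
\medskip

This models one thermal imaging experiment in which the heating is recorded but cannot be designed. For an insulating cavity, that is $\mathcal B=\partial_\nu$, uniqueness is a classical subject; see \cite{BC}. For that case Ikehata \cite{I1} asked for an analytical formula which uses an arbitrary nonconstant solution, and treated one space dimension under a condition on the flux.

In two and three dimensions Ikehata and Kawashita \cite{IK1} introduced
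\[
J(\tau;v,f)=\int_{\partial\Omega}\int_0^Te^{-\tau t}(vf-u\,\partial_\nu v)\,dt\,dS,\qquad(\Delta-\tau)v=0,
\]
and proved for $\mathcal B=\partial_\nu$ and $\omega\in S^{m-1}$ that
\begin{equation}\label{IK}
\lim_{\tau\to\infty}\frac1{2\sqrt\tau}\log|J(\tau;v,f)|=h_D(\omega):=\sup_{x\in D}x\cdot\omega .
\end{equation}
Here $v=e^{\sqrt\tau x\cdot\omega}$ and $f=\varphi(t)\partial_\nu v$ with a suitable $\varphi$, so each $\tau$ and each $\omega$ needs a new experiment.

Later formulae use one flux, but they restrict it and give less of the geometry. A positive flux gives the distance of an inclusion from $\partial\Omega$ \cite{IK2} and, for strictly convex cavities, the lengths of shortest broken paths \cite{IK3,Ka}. A flux designed for a given point gives the smallest ball about that point containing an inclusion \cite{I2}. A designed input also gives uniqueness for an obstacle together with coefficients \cite{Ki}. The sampling and factorization methods of \cite{HNW,NW,GNW} aim at the whole shape and use the whole Neumann-to-Dirichlet map. The tests of \cite{LNW,SNW} use one measurement and rest on how far the solution extends analytically; note that it may well extend across $\partial D$. Closest in spirit to our method is the exterior approach of Bourgeois and Dard\'e \cite{BD} for $\mathcal Bu=u$, an iteration which shrinks an enclosing domain and solves a lateral Cauchy problem at each step. To our knowledge no formula, even for $h_D$, was known for a general smooth cavity and an arbitrary flux.

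We now define the indicator function. Put $d(x)=\dist(x,\partial\Omega)$ and $\Omega_\e=\{x\in\Omega\,|\,d(x)>\e\}$. With $K(x,t)=(4\pi t)^{-m/2}e^{-|x|^2/4t}$, the data give for $x\notin\partial\Omega$ the potential
\[
P(x,t)=\int_0^t\!\!\int_{\partial\Omega}\bigl(f(y,t')-u(y,t')\partial_{\nu(y)}\bigr)K(x-y,t-t')\,dS_y\,dt' .
\]
If $x\in\Omega$ is close to $\partial\Omega$ and $x^*$ is its mirror image along the normal, then for every multi-index $\beta$
\begin{equation}\label{series}
\partial_x^\beta u(x,t)=\partial_x^\beta P(x,t)-\sum_\alpha(\partial_x^{\alpha+\beta}P)(x^*,t)\frac{(x-x^*)^\alpha}{\alpha!}.
\end{equation}
Let $t_0\in[0,T[$ be the largest number such that $f=0$ on $]0,t_0[$, and let $t_1=(t_0+T)/2$. Define
\begin{gather}
W(x)=\int_{t_0}^{t_1}\!\!\int_t^{2t_1-t}\bigl(u(x,t')\nabla u(x,t)-u(x,t)\nabla u(x,t')\bigr)\,dt'\,dt,\label{W}\\
\rho(x)=\Bigl(\int_{\partial\Omega}|x-y|^{-2m-2}\,dS_y\Bigr)^{-1},\qquad V=-\rho W.\label{V}
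\end{gather}
Given an entire function $F$ on $\C^m$ and $b>0$, set
\begin{gather}
F_0=F,\qquad F_j=F_{j-1}+\frac bj\dv(F_{j-1}V),\label{rec}\\
\Lambda_n(F;\e,b)=\int_{\Omega_\e}F\,dx+\sum_{j=1}^n\frac bj\int_{\partial\Omega_\e}F_{j-1}V\cdot\nu\,dS,\label{Lambda}
\end{gather}
where $\nu$ points out of $\Omega_\e$. Only derivatives of $u$ on $\partial\Omega_\e$ enter \eqref{Lambda}, so by \eqref{series} it is computed from the data when $\e$ is small. Finally let $b_n=\sqrt{\log\log n}\,/\log n$. The main result is as follows.

\begin{theorem}\label{main}
There is $\e_0>0$, depending only on $\Omega$ and $\dist(D,\partial\Omega)$, such that \eqref{series} holds for $d(x)<\e_0$ and, for every $f\ne0$, every entire $F$ and $0<\e<\e_0$,
\begin{equation}\label{quad}
\lim_{n\to\infty}\Lambda_n(F;\e,b_n)=\int_DF\,dx .
\end{equation}
In particular, for every real polynomial $\psi$ the indicator function
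\[
I(\tau;\psi)=\lim_{n\to\infty}\Lambda_n\bigl(e^{2\sqrt\tau\psi};\tau^{-1},b_n\bigr)
\]
exists for all large $\tau$, and
\begin{equation}\label{formula}
\lim_{\tau\to\infty}\frac1{2\sqrt\tau}\log I(\tau;\psi)=\sup_{x\in D}\psi(x).
\end{equation}
\end{theorem}

For $\psi=x\cdot\omega$ the limit is $h_D(\omega)$, so one experiment replaces all those in \eqref{IK}. For $\psi=-|x-p|^2$, where $p$ is any point of $\R^m$, it is $-\dist(p,D)^2$, which vanishes exactly on $\overline D$. Thus \eqref{formula} also finds concave parts and hidden components. It uses no a priori bound on $D$ or $\mathcal B$. Section 4 removes the inner limit and treats inexact data, partial data and Lipschitz cavities.

It is natural to ask whether $J$ would do as well after a better choice of $v$. The answer is negative already for uniform heating.

\begin{theorem}\label{nogo}
Let $\mathcal B=\partial_\nu$ and $f\equiv1$, and fix any $\Omega$, $T$ and $\omega$. Let $v_\tau\in H^2(\Omega)$ be real or complex solutions of $(\Delta-\tau)v_\tau=0$ with $\|v_\tau\|_{H^2(\Omega)}\le e^{C\sqrt\tau}$ for large $\tau$. Then \eqref{IK} with $v=v_\tau$ fails for some cavity $D$.
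\end{theorem}

The paper is organized as follows. Subsection 2.1 collects facts on the direct problem and proves \eqref{series}. Theorem \ref{main} is proved in Subsection 2.2. The idea is that the flow of $V$ moves the surface $\partial\Omega_\e$ so that it always encloses $D$, while the volume between it and $D$ tends to zero. The surface never reaches $\partial D$, so its motion is analytic in the flow time, and \eqref{Lambda} is a summation of the Taylor series at time zero. Section 3 contains the proof of Theorem \ref{nogo} and Section 4 the extensions.

\section{The enclosure method with an arbitrary flux}

We first describe the properties of $u$ that are needed and then prove Theorem \ref{main}. Positive constants $c$, $C$ may depend on $\Omega,D,\mathcal B,T,f$, but not on $\e$, $b$, $n$ or $F$. Real balls are written $B(x,r)$ and balls of $\C^m$ are written $B_\C(x,r)$. We put $\delta(x)=\dist(x,\partial G)$.

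\subsection{Preliminaries on the direct problem}

Let $\mathcal H$ consist of the functions in $H^1(G)$ that vanish on the Dirichlet components of $\partial D$, and put $\lambda=0$ on these components. By \cite{DL} there is a unique $u\in L^2(0,T;\mathcal H)$ with $u'\in L^2(0,T;\mathcal H')$, $u(0)=0$ and
\[
\langle u',\varphi\rangle+\int_G\nabla u\cdot\nabla\varphi\,dx+\int_{\partial D}\lambda u\varphi\,dS=\langle f,\varphi\rangle\qquad(\varphi\in\mathcal H),
\]
and $u\in C([0,T];L^2(G))$. This is the solution of \eqref{heat}. Integrals containing $f$ are dual pairings. We set $u=0$ for $t<0$. By local parabolic regularity \cite{LSU}, $u$ is smooth on $(G\cup\partial D)\times\,]-\infty,T]$.

We use the spatial analyticity of caloric functions in the following standard form, which results from iterating the interior gradient estimate. If $z$ solves the heat equation in $B(x,r)\times\,]t-r^2,t]$, then $z(\cdot,t)$ extends holomorphically to $B_\C(x,cr)$ and there
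\begin{equation}\label{anal}
|z(\cdot,t)|\le Cr^{-m/2}\sup_{t'}\|z(\cdot,t')\|_{L^2(B(x,r))},
\end{equation}
where $c$ and $C$ depend only on $m$.

Let us prove \eqref{series}. Choose $0<d_0\le\min\{1,\dist(D,\partial\Omega)\}$ such that $\{d<d_0\}$ is a tubular neighbourhood of $\partial\Omega$. Take $\chi\in C^\infty(\R^m)$ equal to $0$ near $\overline D$ and to $1$ outside $\Omega_{d_0/2}$. In $\Omega$ the function $h=(\partial_t-\Delta)(\chi u)$ is bounded and supported in $\overline{\Omega_{d_0/2}}$. Green's formula gives
\[
1_\Omega\,\chi u=P+U\quad\text{off }\partial\Omega,
\]
where $U$ is the space-time convolution of $K$ and $h$. So $U=-P$ near $x^*$ and $u=P+U$ near $x$. Moreover $U$ is bounded and caloric in $B(x^*,d_0/2)\times\,]-\infty,T]$. By \eqref{anal} we can take $\e_0=cd_0\le d_0/4$ so that the Taylor polynomial of $U(\cdot,t)$ of degree $N$ at $x^*$ satisfies
\begin{equation}\label{taylor}
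\Bigl|U(\xi,t)-\sum_{|\alpha|\le N}\partial^\alpha U(x^*,t)\frac{(\xi-x^*)^\alpha}{\alpha!}\Bigr|\le C2^{-N},\qquad\xi\in B_\C(x^*,3\e_0).
\end{equation}
Since $|x-x^*|=2d(x)$, this gives \eqref{series} for $d(x)<\e_0$.

\subsection{Proof of Theorem \ref{main}}

\subsubsection{The basic identities}

Formulae \eqref{W} and \eqref{V} define $W$ and $V$ on all of $G\cup\partial D$. The two properties on which the method rests are
\begin{equation}\label{basic}
W\cdot\nu=0\ \text{ on }\partial D,\qquad\dv W=q:=2\int_{t_0}^{t_1}u(\cdot,t)^2\,dt\ \text{ in }G.
\end{equation}
The first holds because $u(\cdot,t)$ and $u(\cdot,t')$ satisfy the same boundary condition. For the second put $\sigma=t+t'$. The heat equation and $u(\cdot,t_0)=0$ give
\[
\dv W=\int_{2t_0}^{2t_1}\!\!\int_{t_0}^{\sigma/2}\frac{d}{dt}\bigl(u(x,t)u(x,\sigma-t)\bigr)\,dt\,d\sigma=\int_{2t_0}^{2t_1}u(x,\sigma/2)^2\,d\sigma .
\]
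This integration over a triangle in two time variables is modelled on Blagoveshchenskii's identity for the wave equation; see \cite{KKL}.

If $q\equiv0$, then $u$ and hence $f$ vanish for $t<t_1$, against the definition of $t_0$. As $q$ is real analytic and $G$ is connected, it follows that $q>0$ almost everywhere.

Integration in boundary coordinates shows that $cd^{m+3}\le\rho\le Cd^{m+3}$ in $\Omega$. For $\xi\in B_\C(x,cd(x))$ with $c$ small and $y\in\partial\Omega$, the real part of $((\xi-y)\cdot(\xi-y))^{-m-1}$ is at least $|x-y|^{-2m-2}/2$. Hence $\rho$ is holomorphic on that ball and bounded by $2\rho(x)$. Together with \eqref{anal} and Cauchy's estimate, this shows that for $x\in G$ the field $V$ is holomorphic on $B_\C(x,c\delta(x))$ and there
\begin{equation}\label{Vbound}
|V|+\delta(x)|\nabla V|\le Cd(x)^{m+3}\delta(x)^{-m-1}.
\end{equation}
Near $\partial\Omega$ we have $\delta=d$, so $V=O(d^2)$ and $\nabla V=O(d)$.

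Extend $V$ by zero outside $\Omega$ and smoothly into $D$. We get a compactly supported $C^1$ field, whose flow we denote by $X_s$, $s\in\R$. The flow fixes $\partial\Omega$ and, by \eqref{basic}, preserves $\partial D$. So it preserves $G$. Since $X_{-s}$ has Lipschitz constant at most $e^{C|s|}$,
\begin{equation}\label{away}
\delta(X_s(x))\ge e^{-C|s|}\delta(x).
\end{equation}

For $0<\e<\e_0$ define
\[
A_s=X_s(\Omega_\e\setminus\overline D),\qquad g(s)=\int_DF\,dx+\int_{A_s}F\,dx,
\]
and
\[
H(s,x)=F(X_s(x))\det\nabla X_s(x)=F(X_s(x))\exp\int_0^s(\dv V)(X_\sigma(x))\,d\sigma .
\]
The group law gives $H(s+\sigma,x)=H(s,X_\sigma(x))\det\nabla X_\sigma(x)$. Differentiating at $\sigma=0$, we find $\partial_sH=\dv(HV)$. The integral of $F$ over $A_s$ equals that of $H(s,\cdot)$ over $A_0$. In the divergence theorem $\partial D$ contributes nothing, so
\begin{equation}\label{gprime}
g'(s)=\int_{\partial\Omega_\e}H(s,x)\,V\cdot\nu\,dS .
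\end{equation}
Put $p_n(\zeta)=\prod_{j=1}^n(1+b\zeta/j)$ and $p_0=1$. Then $F_j=p_j(\partial_s)H|_{s=0}$ and $p_j-p_{j-1}=(b/j)\zeta p_{j-1}$. Since $g(0)=\int_{\Omega_\e}F\,dx$, we obtain
\begin{equation}\label{basic2}
\Lambda_n(F;\e,b)=p_n(\partial_s)g(0).
\end{equation}

\subsubsection{Three lemmas}

Let $\|F\|$ be the supremum of $|F|$ over the points of $\C^m$ within distance $1$ of $\Omega$.

\begin{lemma}\label{hol}
There is $C_1$ such that, for every $s_1\ge0$, the function $g$ extends holomorphically to the set $\{s\in\C\,|\,\dist(s,[0,s_1])<(\e e^{-s_1})^{C_1}\}$ and satisfies $|g'|\le\|F\|(\e e^{-s_1})^{-C_1}$ there.
\end{lemma}

\begin{proof}
Let $x\in\partial\Omega_\e$ and $s_0\in[0,s_1]$. By \eqref{away}, $\delta(X_{s_0}(x))\ge\eta:=\e e^{-Cs_1}$. By \eqref{Vbound}, $V$ and $\nabla V$ are holomorphic and bounded by $C\eta^{-m-2}$ on $B_\C(X_{s_0}(x),c\eta)$. Cauchy's existence theorem continues $X_s(x)$ to the disc $|s-s_0|<c'\eta^{m+3}$, with values in this ball. So $H(s,x)$ continues to the same disc, and there $|H|\le C\|F\|e^{Cs_1}$. The continuations for different $s_0$ agree on the real axis and hence on the overlaps of the discs. Now use \eqref{gprime}, and absorb the constants into powers of $\e\le1/4$.
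\end{proof}

The next lemma is an instance of the classical summation of a power series by conformal mapping. We need it with an error bound.

\begin{lemma}\label{sum}
Let $n\ge2$ and $b>0$. If a function $g$ is holomorphic near the rectangle $-b\le\operatorname{Re}s\le b\log n$, $|\operatorname{Im}s|\le2b$, and $|g'|\le M$ on it, then
\[
|p_n(\partial_s)g(0)-g(b\log n)|\le CbM
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Put $s(z)=-b\log(1-z)$. The binomial series reads $\sum_jp_j(\zeta)z^j=e^{\zeta s(z)}/(1-z)$. Comparing powers of $\zeta$, we see that $p_n(\partial_s)g(0)$ is the coefficient of $z^n$ in $g(s(z))/(1-z)$. So we have to bound the coefficient of $z^n$ in
\[
\Phi(z)=\frac{g(s(z))-g(b\log n)}{1-z}.
\]
The disc $|z|\le1-1/n$ is mapped by $s(z)$ into the rectangle. On this disc $Y=n|1-z|\ge1$ and $|s(z)-b\log n|\le b(2+\log Y)$. Therefore
\[
|\Phi'(z)|=\frac{|bg'(s(z))+g(s(z))-g(b\log n)|}{|1-z|^2}\le bMn^2\,\frac{3+\log Y}{Y^2}\le CbMn^2Y^{-3/2}.
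\]
For $z=(1-1/n)e^{i\theta}$, $|\theta|\le\pi$, we have $Y\ge c(1+n|\theta|)$. By Cauchy's formula for $\Phi'$ the coefficient is at most
$CbMn\int_{-\pi}^\pi(1+n|\theta|)^{-3/2}d\theta\le CbM$.
\end{proof}

These two lemmas and \eqref{basic2} give
\begin{equation}\label{rep}
\Bigl|\Lambda_n(F;\e,b)-\int_DF\,dx-\int_{A_{b\log n}}F\,dx\Bigr|\le Cb\|F\|(\e e^{-s_1})^{-C_1}
\end{equation}
whenever $n\ge2$, $b\log n\le s_1$ and $3b<(\e e^{-s_1})^{C_1}$. It remains to know that the volume $|A_s|$ becomes small.

\begin{lemma}\label{shrink}
The function $s\mapsto|A_s|$ has a Lipschitz constant independent of $\e$, and
\begin{equation}\label{dissip}
\int_0^\infty\!\!\int_{A_s}q\,dx\,ds\le C\e^{-m-3}.
\end{equation}
Moreover $|A_s|\to0$ as $s\to\infty$.
\end{lemma}

Theorem \ref{main} follows from this. Indeed, take $b=b_n$ and $s_1=b_n\log n=\sqrt{\log\log n}$. Then $s_1\to\infty$ and $b_n=s_1e^{-s_1^2}$. So \eqref{rep} applies for large $n$ and its right-hand side tends to zero. By Lemma \ref{shrink} we get \eqref{quad}. Thus $I(\tau;\psi)=\int_De^{2\sqrt\tau\psi}dx$ for $\tau>1/\e_0$. Since $\{x\in D\,|\,\psi(x)>\sup_D\psi-\eta\}$ has positive measure for each $\eta>0$, formula \eqref{formula} follows.

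\begin{proof}[Proof of Lemma \ref{shrink}]
Liouville's formula and \eqref{basic} give
\[
\frac d{ds}|A_s|=\int_{A_s}\dv V\,dx,\qquad
\frac d{ds}\int_{A_s}\frac{dx}\rho=\int_{A_s}\dv\frac V\rho\,dx=-\int_{A_s}q\,dx .
\]
The first derivative is bounded by $\|\dv V\|_{L^1(G)}$. Integrating the second identity bounds the left-hand side of \eqref{dissip} by $\int_{A_0}\rho^{-1}dx\le C\e^{-m-3}$.

Let $\alpha>0$. Since $q>0$ almost everywhere, $|\{q<\beta\}|<\alpha/2$ for some $\beta>0$. Then $|A_s|\ge\alpha$ implies $\int_{A_s}q\,dx\ge\alpha\beta/2$. By \eqref{dissip} the set of $s\ge0$ with $|A_s|\ge\alpha$ has finite measure. As this holds for every $\alpha$ and $|A_s|$ is Lipschitz, $|A_s|\to0$.
\end{proof}

\section{The use of an arbitrary $v$}

Here we prove Theorem \ref{nogo}. The upper bound in \eqref{IK} for small cavities limits the size of $v_\tau$ at every point. We show that $v_\tau$ is then too small to see the unheated side of a ball.

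Write $k=\sqrt\tau\ge1$ and $v=v_\tau$. For nonnegative numbers $Y=Y_k$ put $\ell(Y)=\limsup_{k\to\infty}k^{-1}\log Y_k$. We use the bilinear form and the norms
\[
a(z,\varphi)=\int_G(\nabla z\cdot\nabla\varphi+k^2z\varphi)\,dx,\qquad\|z\|_E^2=\int_E(|\nabla z|^2+k^2|z|^2)\,dx .
\]
Let $w\in H^1(G)$ solve $a(w,\varphi)=\int_{\partial\Omega}\varphi\,dS$ for all $\varphi\in H^1(G)$. It is positive by the maximum principle. Set
\[
j(D)=\int_{\partial\Omega}(w\,\partial_\nu v-v)\,dS=\int_{\partial D}w\,\partial_\nu v\,dS .
\]
We reduce $J$ to $j$ as in \cite{IK1}. With $c_\tau=(1-e^{-\tau T})/\tau$, the function $w_1=\int_0^Te^{-\tau t}u\,dt-c_\tau w$ satisfies $a(w_1,\varphi)=-e^{-\tau T}\int_Gu(\cdot,T)\varphi\,dx$. Hence $\|w_1\|_G=O(e^{-\tau T})$ and $J=-c_\tau j(D)+O(e^{-\tau T+Ck})$. If the theorem were false, we would therefore have
\begin{equation}\label{assume}
\ell(|j(D)|)=2h_D(\omega)\quad\text{for every cavity }D.
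\end{equation}

Let $d_G(x)\ge d(x)$ be the length of a shortest path in $\overline G$ from $x$ to $\partial\Omega$. For $0<\beta<1$ put $w_\beta=e^{\beta kd_G}w$. The test function $e^{2\beta kd_G}w$ gives
\[
\int_G\bigl(|\nabla w_\beta|^2+(1-\beta^2)k^2w_\beta^2\bigr)dx\le\int_{\partial\Omega}w_\beta\,dS .
\]
By the trace theorem we get the Agmon estimate
\begin{equation}\label{agmon}
\|e^{\beta kd_G}w\|_{H^1(G)}\le C_\beta,
\end{equation}
with $C_\beta$ independent of $k$. For small cavities there is a matching lower bound.

\begin{lemma}\label{lower}
Let $y\in\Omega$ and let $r>0$ be small. If $D\subset B(y,3r/2)$ and $(x-y)\cdot\nu>0$ on $\partial D$, then $\min_{\partial D}w\ge e^{-k(d(y)+Cr)}$ for large $k$, where $C$ depends only on $m$.
\end{lemma}

\begin{proof}
We apply the comparison principle for $\Delta-k^2$ three times. In a thin collar $\{0<d<d_1\}$ of $\Omega$ the function $(e^{-2kd}-e^{-2kd_1})/2k$ is a subsolution for large $k$. It has flux $1$ on $\partial\Omega$ and vanishes where $d=d_1$. Hence $w\ge1/(4k)$ on $\partial\Omega$.

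Take orthonormal coordinates $(x',x_m)$ whose origin is a point of $\partial\Omega$ nearest to $y$, with $y=(0,d(y))$. Put $L=d(y)-2r$. The cylinder $\{|x'|<r,\ -r<x_m<L\}$ misses $D$, and its bottom lies outside $\overline\Omega$. Let $\chi$ be the first Dirichlet eigenfunction of $\{|x'|<r\}$, with eigenvalue $\lambda_1$ and $\max\chi=\chi(0)=1$. Put $k_1=(k^2+\lambda_1)^{1/2}$. In the part of the cylinder inside $\Omega$, comparison gives
\[
w\ge(4k)^{-1}e^{-k_1(L+r)}\sinh\bigl(k_1(L-x_m)\bigr)\chi(x').
\]
Thus $w\ge e^{-kd(y)}$ at $(0,d(y)-3r)$ for large $k$. On the sphere $|x-y|=3r$, Harnack's inequality at the scale $1/k$ gives $|\nabla\log w|\le Ck$. So $w\ge e^{-k(d(y)+Cr)}$ on this sphere.

Finally let $\sigma(x)$ be the mean of $e^{k(x-y)\cdot\xi}$ over $\xi\in S^{m-1}$. It is a radially increasing solution, $1\le\sigma\le e^{3kr}$ in $B(y,3r)$, and $\partial_\nu\sigma\ge0$ on $\partial D$. Comparison in $B(y,3r)\setminus\overline D$ gives $w\ge e^{-k(d(y)+Cr+3r)}\sigma$.
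\end{proof}

The key step concerns the local size of $v$,
\[
\kappa(y)=\lim_{r\to0}\ell\Bigl(\sup_{B(y,r)}|v|\Bigr).
\]
Since $|v|$ is subharmonic, the assumed bound on $v$ gives $\kappa(y)<\infty$.

\begin{lemma}\label{size}
If \eqref{assume} holds, then $\kappa(y)\le2y\cdot\omega+d(y)$ for all $y\in\Omega$.
\end{lemma}

\begin{proof}
Suppose that $\gamma=\kappa(y)-d(y)-2y\cdot\omega>0$. Let $r$ be small. Below, $o(1)$ denotes quantities independent of $k$ that tend to zero with $r$.

{\it Step 1: a bound uniform in the cavity.}
Let $\mathcal X$ be the Fr\'echet space of smooth real vector fields supported in $\overline{B(y,2r)}$. For $\theta$ in the open set $\mathcal O=\{\sup|\nabla\theta|<1/10\}$, the cavity $D_\theta=(\mathrm{id}+\theta)B(y,r)$ contains $B(y,r/2)$ and satisfies the assumptions of Lemma \ref{lower}. For fixed $k$, a change of variables shows that $j(D_\theta)$ is continuous in $\theta$. By \eqref{assume} the relatively closed sets
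\[
\{\theta\in\mathcal O\,|\,|j(D_\theta)|\le e^{k(2y\cdot\omega+4r)}\text{ for all }k\ge N\},\qquad N=1,2,\dots,
\]
cover $\mathcal O$. By Baire's theorem one of them has an interior point $\theta_0$. Fix $D=D_{\theta_0}$. The map $\theta\mapsto\theta_0+\theta\circ(\mathrm{id}+\theta_0)$ is continuous on $\mathcal X$, so there are $N$, $l\ge1$ and $c>0$ with
\begin{equation}\label{baire}
|j((\mathrm{id}+\theta)D)|\le e^{k(2y\cdot\omega+4r)}\qquad(k\ge N,\ \theta\in\mathcal X,\ \|\theta\|_{C^l}\le c).
\end{equation}

{\it Step 2: the first variation.}
Let $z$ solve $a(z,\varphi)=\int_{\partial\Omega}\varphi\,\partial_\nu v\,dS$. Then $a(z-v,\varphi)=\int_{\partial D}\varphi\,\partial_\nu v\,dS$. It follows that $\|z-v\|_G\le C\max_{\partial D}|\nabla v|$ and
\begin{equation}\label{energy}
\|v\|_D^2+\|z-v\|_G^2=\int_{\partial D}\bar z\,\partial_\nu v\,dS .
\end{equation}
Put $E=B(y,2r)\setminus\overline D$. By \eqref{agmon} and interior estimates for $v$,
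\begin{equation}\label{sizes}
\ell(\|w\|_E)\le-d(y)+o(1),\qquad\ell\Bigl(\|z\|_E+\max_{\partial D}|\nabla v|\Bigr)\le\kappa(y)+o(1).
\end{equation}

Let $a_\theta$ and $w_\theta$ be the form and the solution for the cavity $(\mathrm{id}+\theta)D$, pulled back to $G$. The coefficients of $a_\theta-a$ are supported in $\overline E$ and are $O(\|\theta\|_{C^1})$ relative to those of $a$. From $a_\theta(w_\theta,\cdot)=a(w,\cdot)$ we get $\|w_\theta-w\|_G\le C\|\theta\|_{C^1}\|w\|_E$ and
\[
j((\mathrm{id}+\theta)D)-j(D)=a(w_\theta-w,z)=-(a_\theta-a)(w_\theta,z).
\]
Put $\Theta=\nabla w\cdot\nabla z+k^2wz$. The part of $(a_\theta-a)(w,z)$ linear in $\theta$ is
\begin{multline*}
\int_G\bigl(\Theta\dv\theta-(\nabla\theta+\nabla\theta^T)\nabla w\cdot\nabla z\bigr)dx\\
=\int_G\dv(\Theta\theta)\,dx-a(\theta\cdot\nabla w,z)-a(w,\theta\cdot\nabla z).
\end{multline*}
The last two terms vanish since $\theta=0$ on $\partial\Omega$. We arrive at Hadamard's formula, with a remainder uniform in $k$:
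\begin{equation}\label{had}
j((\mathrm{id}+\theta)D)-j(D)=\int_{\partial D}\Theta\,\theta\cdot\nu\,dS+O\bigl(\|\theta\|_{C^1}^2\|w\|_E\|z\|_E\bigr).
\end{equation}

{\it Step 3: a pointwise bound.}
Put $\mu=\kappa(y)-d(y)=2y\cdot\omega+\gamma$. Apply \eqref{baire} and \eqref{had} to $\theta=e^{-k\gamma/2}\theta_1$ with $\|\theta_1\|_{C^l}\le1$. Every smooth real function $\chi$ on $\partial D$ is the normal component of a field in $\mathcal X$ whose $C^l$ norm is at most $C\|\chi\|_{H^{l+m}(\partial D)}$. With \eqref{sizes} we get
\[
\ell\bigl(\|\Theta\|_{H^{-l-m}(\partial D)}\bigr)\le\mu-\gamma/2+o(1).
\]
Both $w$ and $z$ have zero Neumann data on $\partial D$. Elliptic regularity, which costs only powers of $k$, therefore gives $\ell(\|\Theta\|_{H^{l+3m}(\partial D)})\le\mu+o(1)$. Interpolating at the midpoint $H^m(\partial D)\subset L^\infty(\partial D)$, we find
\[
\ell\Bigl(\max_{\partial D}|\Theta|\Bigr)\le\mu-\gamma/4+o(1).
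\]
At a point where $|z|$ attains its maximum over $\partial D$, the tangential and the normal derivatives of $|z|^2$ vanish. There $\operatorname{Re}(\bar z\Theta)=k^2w|z|^2$, so $k^2w|z|\le|\Theta|$. Lemma \ref{lower} now gives $\ell(\max_{\partial D}|z|)\le\kappa(y)-\gamma/4+o(1)$.

On the other hand $\ell(\|v\|_D)\ge\kappa(y)$, because $|v|$ is subharmonic and $B(y,r/2)\subset D$. Thus \eqref{energy} and \eqref{sizes} yield $2\kappa(y)\le2\kappa(y)-\gamma/4+o(1)$, which is false for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
Assume \eqref{assume}. Let $x_0$ minimize $x\cdot\omega$ on $\overline\Omega$. Choose $r$ with $B(x_0+4r\omega,4r)\subset\Omega$ and let $D=B(x_0+2r\omega,r)$. By Lemma \ref{size}, interior estimates and compactness, for each $\eta>0$ and all large $k$ we have $|\nabla v(x)|\le e^{k(2x\cdot\omega+d(x)+\eta)}$ on $\partial D$. Use \eqref{agmon} and the trace theorem, and let $\eta\to0$ and $\beta\to1$. This gives
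\[
\ell(|j(D)|)\le\max_{x\in\partial D}\bigl(2x\cdot\omega+d(x)-d_G(x)\bigr).
\]
The only point of $\partial D$ with $x\cdot\omega=h_D(\omega)$ is $x_1=x_0+3r\omega$. Its only nearest point on $\partial\Omega$ is $x_0$, and the segment joining them crosses $D$. Hence $d_G(x_1)>d(x_1)$. So the maximum is less than $2h_D(\omega)$, contrary to \eqref{assume}.
\end{proof}

\section{The use of other data and of rough cavities}

We return to general $\mathcal B$ and an arbitrary $f\ne0$.

\subsection{A single limit and inexact temperatures}

Let $\tilde u_n\in L^2(\partial\Omega\times\,]0,T[)$ be real, with $\|\tilde u_n-u\|_{L^2}\le e^{-n^3}$. Exact data are allowed. Define $\tilde\Lambda_l$ as $\Lambda_l$, but use $\tilde u_n$ in $P$ and keep in the series \eqref{series} only the terms with $|\alpha+\beta|\le n^2$. Then $\tilde\Lambda_l$ involves only finite sums and is a polynomial functional of $\tilde u_n$.

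\begin{theorem}\label{one}
Let $\psi$ be a real polynomial, $\tau_n=\log\log\log\log n$ and
\[
I_n=\min_{2\le l\le n}\tilde\Lambda_l\bigl(e^{2\sqrt{\tau_n}\psi};\tau_n^{-1},b_n\bigr).
\]
Then $I_n=\int_De^{2\sqrt{\tau_n}\psi}dx+O(e^{-c\tau_n})$, and therefore
\[
\lim_{n\to\infty}\frac1{2\sqrt{\tau_n}}\log I_n=\sup_{x\in D}\psi(x).
\]
\end{theorem}

\begin{proof}
We first quantify the positivity of $q$. Let $\eta$ be small. For $x\in G$ with $\delta(x)\ge\eta$ put $B_x=B(x,c_1\delta(x))$. If $c_1$ is small, then by \eqref{anal} $q$ is holomorphic on $B_\C(x,8c_1\delta(x))$ and bounded there by $M=C\eta^{-m}\ge1$. Put $L=\log(M/q)\ge0$.

If $h$ is holomorphic in $|\zeta|<7$ and $|h|\le1$, the Poisson--Jensen formula gives $\int_0^2\log|h(t)|^{-1}dt\le C\log|h(0)|^{-1}$. Apply this to $q/M$ on the real rays from any point of $B_x$, and integrate in polar coordinates. We find that the mean of $L$ over $B_x$ is at most $C\inf_{B_x}L$. So the means over two such balls are comparable if the balls share a fixed fraction of their volumes. Each $B_x$ is joined to a fixed ball, at whose centre $q>0$, by a chain of $O(\log\eta^{-1})$ balls overlapping in this way. Hence there is $N$ such that for all small $\eta$
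\begin{equation}\label{logq}
\int_{\{x\in G\,|\,\delta\ge\eta\}}\log\frac Mq\,dx\le\eta^{-N}.
\end{equation}

Now write $\tau=\tau_n$, $\e=1/\tau$, $F=e^{2\sqrt\tau\psi}$ and $s_1=b_n\log n$. Then $\log s_1=e^\tau/2$ and $\|F\|\le e^{C\sqrt\tau}$. By \eqref{dissip} some $s\in[0,s_1]$ satisfies $\int_{A_s}q\,dx\le C\tau^{m+3}/s_1$. Split $A_s$ into the part where $\delta<\eta$, the part where $\delta\ge\eta$ and $q<s_1^{-1/2}$, and the rest. By \eqref{logq},
\[
|A_s|\le C\eta+\frac{2\eta^{-N}}{\log s_1}+C\tau^{m+3}s_1^{-1/2}.
\]
For $\eta=e^{-\tau/(N+1)}$ this is $O(e^{-c\tau})$. There is $l\in[2,n]$ with $|b_n\log l-s|\le b_n$, and Lemma \ref{shrink} gives $|A_{b_n\log l}|=O(e^{-c\tau})$. Apply \eqref{rep} to all $l\in[2,n]$. Since $F>0$ on $\R^m$, we obtain $\min_l\Lambda_l=\int_DF\,dx+O(e^{-c\tau})$.

It remains to compare $\tilde\Lambda_l$ with $\Lambda_l$. Fix $x\in\partial\Omega_\e$ and let $\tilde P$ be the perturbed potential. The integrands of $\tilde\Lambda_l$ at $x$ are obtained by replacing $u$ near $x$ with $\tilde P$ minus its Taylor polynomial of degree $n^2$ at $x^*$. The function $\tilde P-P$ is caloric and $O(\e^{-C}e^{-n^3})$ where $d>\e/2$. By \eqref{anal}, Cauchy's estimates and \eqref{taylor}, the replacement changes $u$ on $B_\C(x,c\e)$ by
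\[
O\bigl(2^{-n^2}+C^{n^2}\e^{-C}e^{-n^3}\bigr)=O(2^{-n^2}).
\]
On the ball of half the radius, $V$ is bounded and changes by $O(\e^{-C}2^{-n^2})$. Shrink this radius by $c\e/(4n)$ at each step of \eqref{rec}. By Cauchy's estimate each step multiplies supremum norms by at most $Cn/\e\le n^2$. Telescoping gives $|\tilde\Lambda_l-\Lambda_l|\le\|F\|n^{2n+C}2^{-n^2}$ for $l\le n$, which is negligible.
\end{proof}

\subsection{Data on a part of the boundary}

Let $\Gamma\subset\partial\Omega$ be any open set that meets each component of $\partial\Omega$, and let $f\in L^2(\partial\Omega\times\,]0,T[)$. Then the values of $f$ and $u$ on $\Gamma\times\,]0,T[$ suffice for Theorem \ref{main}. We only have to replace \eqref{series}, and we do so by Tikhonov regularization.

Let $E=\{x\in\Omega\,|\,d(x)<2\e\}$. For $h\in L^2(\partial E\times\,]0,T[)$ let $Rh$ be the solution of the heat equation in $E$ with zero initial value and outward flux $h$. The operator $\mathcal Ah=(h,Rh)|_{\Gamma\times]0,T[}$ is bounded between the $L^2$ spaces and does not depend on $D$. If $\mathcal Ah=0$, the extension of $Rh$ by zero across $\Gamma$ is caloric. By analyticity in $x$ it vanishes on every component of $E$, so $h=0$. Thus $\mathcal A$ is injective, and the spectral theorem gives
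\[
u|_{E\times]0,T[}=\lim_{\alpha\downarrow0}R(\mathcal A^*\mathcal A+\alpha)^{-1}\mathcal A^*\bigl((f,u)|_{\Gamma\times]0,T[}\bigr).
\]
By \eqref{anal} all spatial derivatives converge uniformly on $\partial\Omega_\e$. The number $t_0$ is the time up to which this limit vanishes.

\subsection{Lipschitz cavities}

In \cite{I1} the problem is stated for Lipschitz cavities. A trajectory of $V$ may then reach a corner in finite time, so we perform the summation before integrating.

\begin{theorem}\label{lip}
Let $\partial D$ be Lipschitz and $\lambda\in L^\infty(\partial D)$. Let $f\ne0$, $0<\e<\e_0$, and let $F$ be entire. For $s>0$ compute $F_n$ from \eqref{rec} with $b=s/\log n$. Then $F^s(x)=\lim_{n\to\infty}F_n(x)$ exists for almost every $x\in\Omega\setminus\Omega_\e$, and
\[
\int_DF\,dx=\int_\Omega F\,dx-\lim_{s\to\infty}\int_{\Omega\setminus\Omega_\e}F^s\,dx .
\]
Hence \eqref{formula} holds with this expression in place of $\lim_n\Lambda_n$.
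\end{theorem}

\begin{proof}
The statements \eqref{series}, \eqref{Vbound}, $\dv W=q$ and $q>0$ almost everywhere did not use the smoothness of $\partial D$. We show that almost every trajectory of $V$ stays in $G$ for all time.

Near $\partial D$, the local energy estimates for $u$ and its time derivatives bound $u(\cdot,t)$ in $H^1$ and $\Delta u(\cdot,t)$ in $L^2$, uniformly in $t$. Also $u$ is bounded there \cite{LSU}, so $\rho q$ is bounded on $G$. We use the following theorem \cite{JK,Ve}. If an $H^1$ harmonic function in a bounded starlike Lipschitz domain has Neumann data in $L^2$ or Dirichlet data in $H^1$, then the nontangential maximal function of its gradient is bounded in $L^2$ by the norm of the data. Moreover the gradient has nontangential limits almost everywhere, and the data are attained in this sense.

Write $G$ locally as $\{x_m>\gamma(x')\}$. Apply the theorem to a localization of $u(\cdot,t)$ minus the Newtonian potential of its Laplacian, a potential which lies in $H^2_{\rm loc}(\R^m)$. It follows that the traces of $u$ and $\nabla u$ on $\{x_m=\gamma(x')+h\}$ converge in $L^2_{\rm loc}(dx')$ as $h\downarrow0$. The bounds are uniform in $t$, and the limits satisfy $\mathcal Bu=0$. By \eqref{W} and dominated convergence, the trace of $W\cdot(-\nabla\gamma,1)$ tends to zero in $L^1_{\rm loc}(dx')$.

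Take a smooth $\chi$ with $\chi=0$ on $]-\infty,1]$ and $\chi=1$ on $[2,\infty[$. Glue the functions $\chi((x_m-\gamma(x'))/h)$ and the constant $1$ by a fixed partition of unity. We obtain Lipschitz functions $\chi_h$ which vanish near $\partial D$, equal $1$ beyond distance $Ch$ from it, and satisfy
\[
\int_G|W\cdot\nabla\chi_h|\,dx\to0\qquad(h\downarrow0).
\]
Let $Z$ be the set of points of a given compact subset of $G$ whose trajectory does not exist on all of $[0,s_1]$. Such a trajectory cannot approach $\partial\Omega$, because $V=O(d^2)$. So for small $h$ the function $\chi_h$ passes from $1$ to $0$ along it. The Jacobian of $X_s$ with respect to the measure $dx/\rho$ is $\exp(-\int_0^s(\rho q)(X_\sigma)\,d\sigma)\ge e^{-Cs_1}$. Integrating along the trajectories, we get
\[
\int_Z\frac{dx}\rho\le s_1e^{Cs_1}\int_G|W\cdot\nabla\chi_h|\,dx .
\]
Thus $|Z|=0$. The same argument applies to negative times.

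Consequently $X_s$ is a diffeomorphism between open subsets of $G$ of full measure. If the trajectory of $x$ is global, then $H(\cdot,x)$ is real analytic on $\R$, and Lemma \ref{sum} gives $F^s(x)=H(s,x)$. Hence $\int_{\Omega\setminus\Omega_\e}F^s\,dx=\int_{G\setminus A_s}F\,dx$. Since $\dv V=-\rho q-\nabla\rho\cdot W\in L^1(G)$, the two identities in the proof of Lemma \ref{shrink} remain valid in integrated form. So $|A_s|\to0$ as before.
\end{proof}

\section{Conclusion and Remarks}

The reconstruction consists of three steps.

\noindent
(i) Record any nonzero heat flux and the resulting temperature on $\partial\Omega\times\,]0,T[$.

\noindent
(ii) Compute the field $V$ and its derivatives on $\partial\Omega_\e$ from \eqref{series}--\eqref{V}.

\noindent
(iii) Run the recursion \eqref{rec} from $F=e^{2\sqrt\tau\psi}$ and form the sums \eqref{Lambda}. The choice $\psi=x\cdot\omega$ gives the support function, and $\psi=-|x-p|^2$ gives the distance from $p$.

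The condition $f\ne0$ is clearly necessary. The initial condition cannot be dropped either: a radial solution $e^{-\mu t}\phi(|x|)$ with large $\mu$ satisfies the Neumann condition on several concentric spheres in $\Omega$. See also \cite{BD}.

The method applies to the stationary problem as well. Let $u\in H^1(G)$ be a nonconstant real harmonic function with $u=0$ or $\partial_\nu u=0$ on each component of a smooth $\partial D$. Take $W=u\nabla u$ and $q=|\nabla u|^2$, and form $P$ with the fundamental solution of the Laplacian. Then $W\cdot\nu=0$ on $\partial D$, $\dv W=q>0$ almost everywhere, and \eqref{Vbound} holds. So the proof of Theorem \ref{main} applies unchanged, and one pair of Cauchy data gives the whole cavity. The single measurement enclosure method of \cite{I0} gives the convex hull of a polygonal one.

Two questions remain open. The convergence guaranteed by Theorem \ref{one} is extremely slow, and we claim neither an optimal rate nor a practical algorithm. Also, Theorem \ref{nogo} concerns indicator functions of the form $J$, and we do not know whether every linear functional of the data must fail.

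\end{document}
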